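# KRIGING WITHOUT A COVARIANCE MODEL: FIXED-DOMAIN EFFICIENCY OF A NONPARAMETRIC TAPERED LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

In practice, the covariance used for kriging is estimated from the single realization that is to be interpolated. Fixed-domain theory has justified this within parametric families. We show that no parametric family is needed. One procedure, penalized maximum likelihood over tapered covariances, asymptotically attains the error of kriging with the true covariance and reports that error correctly. This holds at random sites, in every dimension, for every Gaussian field of finite smoothness whose spectral density is unimodal up to constants and changes slowly at high frequencies in the sense of Stein. The field need not be isotropic or have a power-law spectrum, and the result extends to a large nonstationary class. We also prove that no procedure has this property if the sites form a lattice, or if Stein's condition is relaxed by an arbitrarily small amount.

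**1. Introduction.** Spatial data are often collected in order to predict a field where it has not been measured. Let $X(t)$, $t\in\mathbb R^d$, be a stationary Gaussian field with mean 0 and covariance function $K$, observed at sites $t_1,\dots,t_n$ in a bounded region. Write $\mathbf X_n$ for the observations, $\mathbf V_n$ for their covariance matrix and $\mathbf k_n(t)$ for their covariances with $X(t)$. The kriging predictor and its mean squared error are

$$\mu_n(t)=\mathbf k_n(t)'\mathbf V_n^{-1}\mathbf X_n,\qquad \sigma_n^2(t)=K(0)-\mathbf k_n(t)'\mathbf V_n^{-1}\mathbf k_n(t).\tag{1.1}$$

Since $K$ is unknown, it is replaced by an estimate, commonly a maximizer of

$$l_n(K)=-\tfrac n2\log2\pi-\tfrac12\log\det\mathbf V_n-\tfrac12\mathbf X_n'\mathbf V_n^{-1}\mathbf X_n\tag{1.2}$$

over some family. For large $n$ the covariance is often tapered, that is, multiplied by a compactly supported correlation function [Furrer, Genton and Nychka (2006), Kaufman, Schervish and Nychka (2008)]. One hopes that the resulting predictor $\hat\mu_n$ and variance $\hat\sigma_n^2$ satisfy, at a new site $t_0$,

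$$\frac{E[\{\hat\mu_n(t_0)-X(t_0)\}^2\mid\text{data},t_0]}{\sigma_n^2(t_0)}\to1,\qquad \frac{\hat\sigma_n^2(t_0)}{\sigma_n^2(t_0)}\to1\tag{1.3}$$

in probability. The first ratio equals $1+\{\hat\mu_n(t_0)-\mu_n(t_0)\}^2/\sigma_n^2(t_0)$. Under fixed-domain asymptotics $\sigma_n^2(t_0)\to0$, so (1.3) asks for much more than consistent prediction.

Stein (1988, 1999) showed that a fixed wrong covariance is harmless if it behaves correctly at high frequencies; see also Kirchner and Bolin (2022). Much effort has therefore gone into estimating that behavior. In the Matérn family with known smoothness, it is described by one microergodic parameter [Zhang (2004)]. Du, Zhang and Mandrekar (2009) proved that, on a line, the tapered likelihood estimates this parameter as efficiently as the exact one. Wang and Loh (2011) treated $d\le3$ and shrinking tapers, and Kaufman and Shaby (2013) allowed the range to be estimated. Limit laws with unknown smoothness were recently obtained by Simas and Wallin (2026) on grids, and by Qaqish, Banerjee and Li (2026) for noisy data at irregular sites. All of these estimation results assume a power-law spectral tail.

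Less is known about (1.3) itself. Stein (1999, Preface) singled out kriging with an estimated covariance as an unresolved problem. Putter and Young (2001) showed that estimation has a negligible effect when the true and estimated Gaussian laws are contiguous, and verified this in some parametric models. Petit (2025) proved efficiency with estimated smoothness for a periodic Matérn model on the circle. More flexible estimators have been proposed by Im, Stein and Zhu (2007), who retain a parametric tail, and by Wang and Ghosh (2026), among others. Siviero, Chautru and Clémençon (2022) bound the excess risk of empirical kriging for isotropic fields on a grid, but in absolute terms. We know of no published result that gives (1.3) without a parametric form for the tail.

The main objective of this paper is to prove such a result and to locate its limits. One realization supplies about one observation per unit cell of frequency, and the predictor depends on about $n$ cells. If the spectrum changes slowly, neighboring cells can be pooled, and this is what tapering does. There remain infinitely many cells beyond the resolution of the design, whose contribution to $\sigma_n^2$ is not negligible. We show that at random sites these cells act together as a nugget, so that the whole law of the data can be described with $o(n)$ nats. We also show that the optimal predictor is stable when a small fraction of the sites is deleted. Together these facts yield (1.3).

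Several tools are borrowed. The penalized likelihood bound follows Barron and Cover (1991), in a martingale form like that of van de Geer (1995). The Bayesian bound is that of Barron (1987), and the validation step is that of Yatracos (1985) and Devroye and Lugosi (2001). Our candidate covariances are tapered relatives of the spectral mixtures of Wilson and Adams (2013). That random sampling removes aliasing goes back to Shapiro and Silverman (1960). Lemma 1 below adapts a device from Pitt (1978) and Narcowich and Ward (1991).

Section 2 presents the results for stationary fields, and Section 3 those for nonstationary fields. Section 4 lists open problems. Proofs are in Appendices A and B.

**2. Stationary model.** Let $K(h)=\int e^{\mathrm i\omega\cdot h}f(\omega)\,d\omega$, where $f$ is continuous and positive. We make three assumptions.

(A1) The sites $t_0,t_1,t_2,\dots$ are i.i.d. and independent of $X$. They have a bounded density $p$ that vanishes outside a bounded set $D$.

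(A2) For every $r<\infty$,
$$\lim_{|\omega|\to\infty}\ \sup_{|u|\le r}\left|\frac{f(\omega+u)}{f(\omega)}-1\right|=0.$$

(A3) The ratio $f/\varphi$ is bounded away from 0 and $\infty$ for some even function $\varphi$ whose sets $\{\varphi\ge s\}$ are convex and which satisfies $\inf_\omega\varphi(2\omega)/\varphi(\omega)>0$.

Assumption (A2) is the condition that Stein (2011) proposed for the screening effect, advising caution with models that violate it. We impose no rate in it. Assumption (A3) says that $f$ is unimodal up to constants and that the field has finite smoothness. Neither $p$, $\varphi$ nor any of the constants is known to the statistician.

The assumptions cover all Matérn models, with or without geometric anisotropy, and the powered exponential models with exponent below 2. They cover the space–time densities
$$\{c_1(a_1^2+|\omega_1|^2)^{\alpha_1}+c_2(a_2^2+|\omega_2|^2)^{\alpha_2}\}^{-\nu}$$
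of Stein (2005), with positive parameters. They also cover $\exp\{-\int_0^{|\omega|}\alpha(r)(1+r)^{-1}dr\}$ for any bounded measurable $\alpha$ with $\inf\alpha>d$, so the smoothness may change with scale and never settle. Any of these densities may be multiplied by $e^{b(\omega)}$, where $b$ is an arbitrary bounded even $C^1$ function whose gradient vanishes at infinity.

We now define the estimator. Fix an infinitely differentiable correlation function $K_{\rm tap}$ that vanishes for $|h|\ge1$ and has a positive spectral density $f_{\rm tap}$. One is obtained by multiplying any smooth correlation function with this support by $e^{-|h|^2}$. Call $z,z'\in\mathbb Z^d$ adjacent, written $z\sim z'$, if their distance in the maximum norm is 1. Let $\mathcal G$ be the countable family of covariances

$$G(h)=q^dK_{\rm tap}(qh)\sum_{z\in A}e^{b_z/\sqrt q}\cos(qz\cdot h)+e^{b_*/\sqrt q}\,1\{h=0\}.\tag{2.1}$$

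Here $q\ge2$, $b_z$ and $b_*$ are integers, and $A\subset\mathbb Z^d$ is a finite connected set containing 0. Thus $G$ is a tapered trigonometric polynomial plus a nugget. Its penalty is

$$L(G)=q+5d|A|+|b_*|+|b_0|+\sum_{z\sim z'\text{ in }A}|b_z-b_{z'}|,$$

which charges for the number of frequencies and for the total variation of the log spectrum.

There are at most $9^{ds}$ possible sets $A$ of size $s$, as one sees by walking around a spanning tree. Summing over the increments of $b$ along that tree, and using $\sum_{k\in\mathbb Z}e^{-|k|}<3$, gives

$$\sum_{G\in\mathcal G}e^{-L(G)}\le3\sum_{q\ge2}e^{-q}\sum_{s\ge1}(3\cdot9^de^{-5d})^s<1.\tag{2.2}$$

The procedure has two steps.

*Estimation.* Put $m=n-\lceil\sqrt n\rceil$, and let $\hat G$ maximize $l_m(G)-2L(G)$ over $\mathcal G$. For $0\le k<m$, let $\hat p_k(\cdot\mid t)$ be the normal density with mean and variance (1.1), computed from $\hat G$ and the first $k$ observations.

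*Validation.* Let $\Gamma_{il}=\{(t,x):\hat p_i(x\mid t)>\hat p_l(x\mid t)\}$, and let $\hat k$ minimize

$$S(k)=\max_{i,l<m}\left|\frac1{n-m}\sum_{j=m+1}^n\left[1_{\Gamma_{il}}(t_j,X(t_j))-\int1_{\Gamma_{il}}(t_j,x)\,\hat p_k(x\mid t_j)\,dx\right]\right|.$$

We take $\hat\mu_n(t)$ and $\hat\sigma_n^2(t)$ to be the mean and variance of $\hat p_{\hat k}(\cdot\mid t)$. The second step guards against a fitted covariance that becomes unstable just at the full sample size. The benchmark remains kriging with the true covariance and all $n$ observations.

Some notation is needed. Let $\mathcal F_k$ be generated by the first $k$ sites and observations. Let $P_k$ be the conditional law of $(t_0,X(t_0))$ given $\mathcal F_k$; it has first marginal $p$ and conditional laws $N(\mu_k(t),\sigma_k^2(t))$. Define $Q_k^G$ in the same way with $G$ in place of $K$, and put $\hat Q_n=Q_{\hat k}^{\hat G}$. We write $\|\cdot\|$ for total variation distance and KL for Kullback–Leibler divergence. A covariance matrix inside KL stands for its centered normal law, and $\mathbf V_n^G$ is the matrix given by $G$.

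The first two theorems are the basis of the main result. One says that the family (2.1) approximates the law of the data at negligible cost per observation.

THEOREM 1. *Under* (A1)–(A3),
$$\rho_n:=\inf_{G\in\mathcal G}\{E\,\mathrm{KL}(\mathbf V_n\,\|\,\mathbf V_n^G)+L(G)\}=o(n).$$

The other says that the optimal predictor tolerates the loss of a small fraction of the data.

THEOREM 2. *Let $\Delta_n(\varepsilon)=\max_{(1-\varepsilon)n\le k\le n}E\|P_k-P_n\|$. Under* (A1) *and* (A3),
$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\Delta_n(\varepsilon)=0.$$

Our main result follows.

THEOREM 3. *Assume* (A1)–(A3), *with any $d\ge1$.*

(i) *The estimator $\hat G$ exists almost surely, and $E\|\hat Q_n-P_n\|\to0$. Consequently both limits in* (1.3) *hold. The conditional coverage of each interval $\hat\mu_n(t_0)\pm z\hat\sigma_n(t_0)$ converges in probability to its nominal level.*

(ii) *Let $Q_k^\pi$ be the posterior predictive law given $\mathcal F_k$ under the prior $\pi(G)\propto e^{-L(G)}$. Then*
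$$\frac1n\sum_{k<n}E\,\mathrm{KL}(P_k\,\|\,Q_k^\pi)\to0.$$

Thus ignorance of the covariance costs nothing to first order. Part (ii) shows that ordinary Bayesian kriging, with no validation step, is also efficient outside a set of sample sizes of density zero.

The next theorem shows that the randomness in (A1) cannot be dropped and that the limit 0 in (A2) cannot be replaced by any positive number. It applies to all procedures.

THEOREM 4. *Let $d\ge1$, and let $t_0$ be uniform on $[0,1]^d$.*

(i) *Suppose the sites form the lattice $\{0,1/N,\dots,1\}^d$, with $N\to\infty$. For every sequence of predictors there is a continuous positive $f$ satisfying* (A2) *and* (A3) *for which the first limit in* (1.3) *fails.*

(ii) *Suppose the sites are i.i.d. uniform on $[0,1]^d$, and let $\eta>0$. For every sequence $(\hat\mu_n,\hat\sigma_n^2)$ there is a continuous positive $f$ satisfying* (A3) *and*
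$$\limsup_{|\omega|\to\infty}\ \sup_{|u|\le r}\left|\frac{f(\omega+u)}{f(\omega)}-1\right|\le\eta\qquad\text{for every }r,$$
*for which* (1.3) *fails.*

**3. General nonstationary model.** We next allow the mean, variance, anisotropy and smoothness to vary over the region.

(A4) The observed field is
$$Z(t)=\beta(t)+\sum_{r=1}^Rs_r(t)X_r(\psi_r(t)),$$
where the $X_r$ are independent stationary Gaussian fields as in Section 2, each satisfying (A2) and (A3). The functions $\beta,s_r:\mathbb R^d\to\mathbb R$ and $\psi_r:\mathbb R^d\to\mathbb R^d$ are infinitely differentiable, $\sum_rs_r^2>0$, and each $\psi_r(t_1)$ has a bounded density.

Everything in (A4), including $R$, is unknown. The last condition holds when each $\psi_r$ is a diffeomorphism. The model includes smooth versions of the deformation model of Sampson and Guttorp (1992) and of the weighted sums of Fuentes (2001). The weights may vanish on open sets, so different parts of the region can have different smoothness.

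Write $G=G^c+\tau(G)1\{h=0\}$ for the two terms of (2.1). We enlarge $\mathcal G$ to the family of Gaussian models with mean $\tilde\beta$ and covariance

$$\sum_{r=1}^R\tilde s_r(t)\tilde s_r(t')\left[G_r^c(\tilde\psi_r(t)-\tilde\psi_r(t'))+\tau(G_r)1\{t=t'\}\right].\tag{3.1}$$

Here $R\ge1$ and $G_r\in\mathcal G$. The functions $\tilde\beta$, $\tilde s_r\not\equiv0$ and the coordinates of $\tilde\psi_r$ are polynomials with dyadic rational coefficients.

Let $\mathcal P_N$ be the finite set of polynomials of degree at most $N$ with coefficients in $2^{-N}\mathbb Z\cap[-2^N,2^N]$. A polynomial is charged $N+\log|\mathcal P_N|$, for the least $N\ge1$ such that it lies in $\mathcal P_N$. The penalty of (3.1) is $R+\sum_rL(G_r)$ plus these charges. The sum of $e^{-L}$ over the enlarged family is again less than 1. The procedure is unchanged, except that likelihoods and predictors include the mean.

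THEOREM 5. *Under* (A1) *and* (A4), *the conclusions of Theorem* 3 *hold for $Z$ and the enlarged family. The benchmark is kriging with the true mean and covariance of $Z$.*

**4. Discussion.** Theorem 3 concerns a random prediction site, and hence all sites outside a set of vanishing $p$-measure. It does not assert efficiency at every site, and it gives no rate. It would be of interest to find the optimal rates when (A2) is quantified. The search over $\mathcal G$ is also not a practical algorithm, and a fast procedure with the same guarantee remains to be found.

Assumption (A3) excludes infinitely differentiable fields, and we do not know the weakest shape condition that can replace it. We have not treated prediction of a latent field from noisy data.

Finally, Theorems 3 and 4(i) have a consequence for design. Without a parametric model, a lattice cannot reveal how to interpolate optimally between its own points, whereas random sites can. Which deterministic designs behave like random ones is an open question.

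## APPENDIX A: PROOFS FOR SECTION 2

Throughout, $c$ and $C$ are positive constants that may change from line to line and do not depend on $n$. The sites are almost surely distinct. For an even integrable $g\ge0$, let $\mathbf V[g]$ be the covariance matrix at the sites for the spectral density $g$, and write $\mathbf V=\mathbf V[f]$. If $g_1\le g_2$, then $\mathbf V[g_1]\preceq\mathbf V[g_2]$.

We first describe the geometry of $f$. After truncating $\varphi$ from above and rescaling it, we may assume that $\varphi\le1$, with equality near 0. Choose an integer $a\ge1$ such that $\varphi(2\omega)\ge2^{-a}\varphi(\omega)$. The sets $B_l=\{\varphi\ge2^{-l}\}$, $l\ge0$, are increasing symmetric convex neighborhoods of 0. They have finite volume $|B_l|$ and so are bounded. Moreover,

$$2B_l\subset B_{l+a},\qquad|B_{l+s}|\ge c2^{ds/a}|B_l|,\tag{A.1}$$

and $f(\omega)\asymp2^{-l}$ when $l$ is the least index with $\omega\in B_l$.

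If $\omega+u\in B_l$, then $\omega\in B_l+C|u|B_0\subset(1+C|u|)B_l$. Hence (A.1) gives

$$f(\omega+u)\le C(1+|u|)^af(\omega)\qquad\text{for all }\omega,u.\tag{A.2}$$

By John's ellipsoid theorem there are invertible matrices $T_l$ with $T_lU\subset B_l\subset2\sqrt d\,T_lU$, where $U$ is the unit ball. In particular, $|\det T_l|\asymp|B_l|$.

Put $w_l=\sum_{i\ge l}2^{-i}|B_i|$. Since $\sum_{i\ge l}2^{-i}1_{B_i}\asymp\min(f,2^{-l})$ and $2^{-l}|B_l|\le2w_{l+1}$,

$$w_l\asymp\int\min(f,2^{-l}),\qquad w_l/3\le w_{l+1}\le w_l.\tag{A.3}$$

Let $j(u)$ be the least $j$ with $|B_j|\ge u$. As $u\to\infty$, we have $j(u)\to\infty$ and $j(u)=O(\log u)$.

Call $t_i$ *isolated at level* $l$ if $|T_l'(t_i-t_r)|\ge1$ for every other site $t_r$. Let $J_i$ be the least $J\ge0$ such that $t_i$ is isolated at all levels $l\ge J$. We need three lemmas.

LEMMA 1. *For $n$ sites and all $j,l\ge0$,*
$$\mathbf V[\min(f,2^{-j})]\succeq c\,\mathrm{diag}(w_{\max(j,J_i)}),\qquad\Pr(J_i>l)\le Cn/|B_l|.$$

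PROOF. We first show that

$$\sum_{l\ge j}2^{-l}f_{\rm tap}(T_l^{-1}\omega)\le C\min\{f(\omega),2^{-j}\}.\tag{A.4}$$

The bound $C2^{-j}$ is clear. Let $i$ be the least index with $\omega\in B_i$. The terms with $l\ge i$ sum to at most $C2^{-i}$. For $l<i$, (A.1) gives $|T_l^{-1}\omega|\ge2^{(i-l)/a-1}$. Since $f_{\rm tap}(x)\le C|x|^{-2a}$, the $l$th term is at most $C2^{-i}2^{-(i-l)}$. This proves (A.4).

The density $f_{\rm tap}(T_l^{-1}\omega)$ has covariance function $|\det T_l|K_{\rm tap}(T_l'h)$. In its covariance matrix, the row of a site that is isolated at level $l$ vanishes off the diagonal. The matrix therefore dominates $|\det T_l|\,\mathrm{diag}(1\{J_i\le l\})$. Multiplying by $2^{-l}$ and summing over $l\ge j$ proves the first assertion.

By (A1), a given site fails to be isolated at level $l$ with probability at most $Cn/|\det T_l|$. Summing over levels and using (A.1) proves the second. □

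The next lemma shows that the high frequencies act as a nugget.

LEMMA 2. *Let $M\ge1$, let $j=j(Mn)\ge1$, and put $\lambda=2^{1-j}\sup(f/\varphi)$. Define*
$$f_1=(f-\lambda)_+,\qquad v=\int\min(f,\lambda),\qquad\mathbf V_*=\mathbf V[f_1]+v\mathbf I.$$
*Then $f_1$ vanishes outside $B_{j-1}$. With $C$ independent of $M$,*
$$E\,\mathrm{KL}(\mathbf V\,\|\,\mathbf V_*)\le CnM^{-1/2},\qquad E\,\mathrm{tr}(\mathbf V_*^{-1}\mathbf V)\le Cn.$$

PROOF. The first assertion follows from the choice of $\lambda$. Put $f_2=\min(f,\lambda)$ and $\mathbf R=\mathbf V[f_2]/v$. By (A.3), $v\asymp w_j$, so $v\ge c\lambda Mn$. Adding the same independent vector to two random vectors cannot increase their divergence. Since $\mathbf R$ has unit diagonal,

$$2\,\mathrm{KL}(\mathbf V\,\|\,\mathbf V_*)\le2\,\mathrm{KL}(\mathbf R\,\|\,\mathbf I)=\sum_i(e_i-1-\log e_i),\tag{A.5}$$

where the $e_i$ are the eigenvalues of $\mathbf R$.

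Let $F=\sum_i(e_i-1)^2$. This is the sum of the squared off-diagonal entries of $\mathbf R$. The difference $t_1-t_2$ has a bounded density, so Plancherel's theorem gives
$$EF\le\frac{Cn^2}{v^2}\int f_2^2\le\frac{Cn^2\lambda}v\le\frac{Cn}M.$$
The terms of (A.5) with $e_i\ge1/2$ sum to at most $F$. There are at most $4F$ other terms, and each is at most $\log(1/e_i)$.

By Lemma 1 and (A.3), $\mathbf R\succeq\mathrm{diag}(e^{-y_i})$, where $y_i=C+(J_i-j)_+\log3$. Also $\Pr(J_i>j+s)\le C2^{-ds/a}$, so $Ey_i^2\le C$. Monotonicity of ordered eigenvalues and the Cauchy–Schwarz inequality now bound (A.5) by
$$F+\Big(4F\sum_iy_i^2\Big)^{1/2}.$$
This has expectation at most $CnM^{-1/2}$.

Finally, $x\le2(x-1-\log x)+2$ for $x>0$. Hence, for positive definite $n\times n$ matrices,

$$\mathrm{tr}(\mathbf V_2^{-1}\mathbf V_1)\le4\,\mathrm{KL}(\mathbf V_1\,\|\,\mathbf V_2)+2n,\tag{A.6}$$

which gives the last assertion. □

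LEMMA 3. *For each $\eta>0$ there is a constant $C_\eta$ with the following property. For all large $n$ there is a field $Y$, linear in $X$, whose paths on $D$ lie in a nonrandom linear space of dimension at most $\eta n$, and*
$$E\{X(t)-Y(t)\}^2\le C_\eta w_{j(n)},\qquad t\in D.$$

PROOF. Fix an integer $s\ge0$ and put $i=j(n)-1-as$, so that $|B_i|\le2^{-ds}n$. Partition $\mathbb R^d$ into the cells $(T_i')^{-1}(z+[0,1)^d)$, $z\in\mathbb Z^d$. They have volume $1/|\det T_i|$. Their diameters are bounded uniformly in $i$, because $B_0\subset2\sqrt d\,T_iU$. Thus at most $C|B_i|$ cells meet $D$.

Write $X(t)=\int e^{\mathrm i\omega\cdot t}\,d\zeta(\omega)$. On the cell with corner $x$, define
$$Y(t)=\int_{B_i}e^{\mathrm i\omega\cdot x}\sum_{r<a}\frac{\{\mathrm i\omega\cdot(t-x)\}^r}{r!}\,d\zeta(\omega).$$
This is a real polynomial of degree less than $a$ on each cell. Its paths therefore lie in a space of dimension at most $C2^{-ds}n$, which is at most $\eta n$ for a large fixed $s$.

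In the cell, $|\omega\cdot(t-x)|\le\sqrt d\,|T_i^{-1}\omega|$. Hence
$$E\{X(t)-Y(t)\}^2\le\int_{B_i^c}f+C\int_{B_i}|T_i^{-1}\omega|^{2a}f(\omega)\,d\omega.$$
If $l\le i$ is the least index with $\omega\in B_l$, then $|T_i^{-1}\omega|\le C2^{-(i-l)/a}$ by (A.1). The last integrand is thus at most $C2^{-i}$. The right side is at most $Cw_i\le C3^{as+1}w_{j(n)}$. □

PROOF OF THEOREM 1. Fix $M\ge1$ and an integer $q\ge2$, put $\varepsilon=q^{-1/2}$, and use the notation of Lemma 2. In this proof $C$ does not depend on $M$ or $q$, although $O(\cdot)$ terms may.

*Construction of $G$.* The Poisson summation formula and the support of $K_{\rm tap}$ give $\sum_{z\in\mathbb Z^d}f_{\rm tap}(x-z)=1$. Define
$$\theta(\omega)=\sum_zf_{\rm tap}(\omega/q-z)\,|f(qz)/f(\omega)-1|.$$
By (A.2) and the rapid decay of $f_{\rm tap}$, the function $\theta$ is bounded. For the same reason, the terms with $|\omega/q-z|$ large have a uniformly small sum. Hence (A2) implies $\theta(\omega)\to0$ as $|\omega|\to\infty$. Since $f_1$ is a 1-Lipschitz function of $f$,

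$$\Big|\sum_zf_1(qz)f_{\rm tap}(\omega/q-z)-f_1(\omega)\Big|\le\theta(\omega)f(\omega).\tag{A.7}$$

Let $c_0\in(0,1]$ be the minimum of $f_{\rm tap}$ on $[-\frac12,\frac12]^d$. Choose $r$, independent of $n$, such that $\theta(\omega)\le\varepsilon c_0/4$ for $|\omega|>r$. Put
$$\alpha_z=f_1(qz)+\varepsilon f(qz)+c_0^{-1}(\sup f)\,1\{|z|\le r/q+\sqrt d\}.$$

Let $A$ consist of the $z$ for which $z+[-\frac12,\frac12]^d$ meets $q^{-1}B_{j-1}$. This set is symmetric and connected. It contains 0 and every $z$ with $f_1(qz)>0$. For large $n$ we have $[-q,q]^d\subset B_{j-1}$, so these cubes lie in $2q^{-1}B_{j-1}$ and

$$|A|\le2^dq^{-d}Mn.\tag{A.8}$$

Define $G$ by (2.1), with $b_z=\lceil\varepsilon^{-1}\log\alpha_z\rceil$ and $b_*=\lceil\varepsilon^{-1}\log v\rceil$. Its continuous part has spectral density
$$g(\omega)=\sum_{z\in A}e^{\varepsilon b_z}f_{\rm tap}(\omega/q-z).$$

We claim that

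$$f_1\le g\le e^\varepsilon(f_1+2\varepsilon f+g_0),\tag{A.9}$$

where $g_0\ge0$ is even, bounded, compactly supported and independent of $n$.

For the lower bound we may assume $\omega\in B_{j-1}$. A lattice point $z_0$ nearest to $\omega/q$ then lies in $A$, and $f_{\rm tap}(\omega/q-z_0)\ge c_0$. If $|\omega|\le r$, the last term of $\alpha_{z_0}$ gives $g(\omega)\ge\sup f$. If $|\omega|>r$, the middle term of $\alpha_{z_0}$ contributes at least
$$\varepsilon f(\omega)\{c_0-\theta(\omega)\}\ge\theta(\omega)f(\omega).$$
Together with (A.7), this gives $g(\omega)\ge f_1(\omega)$.

For the upper bound, extend the sum to all $z$. Then $e^{-\varepsilon}g$ is at most $f_1+\varepsilon f+(1+\varepsilon)\theta f$ plus a fixed finite combination of the functions $f_{\rm tap}(\omega/q-z)$. That combination is $o(f)$ at infinity, because $f(\omega)\ge c(1+|\omega|)^{-a}$ by (A.2). This proves (A.9).

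*The divergence.* By (A.9) and the choice of $b_*$,

$$\mathbf V_*\preceq\mathbf V_n^G\preceq e^\varepsilon(\mathbf V_*+2\varepsilon\mathbf V+\mathbf V[g_0]).\tag{A.10}$$

Choose a Schwartz function $\kappa$ with $\int\kappa(u)e^{\mathrm iu\cdot t}du=1$ on $D$. For any complex vector $\mathbf x$, the Cauchy–Schwarz inequality gives
$$\Big|\sum_lx_le^{\mathrm i\omega\cdot t_l}\Big|^2=\Big|\int\kappa(u)\sum_lx_le^{\mathrm i(\omega+u)\cdot t_l}du\Big|^2\le\mathbf x^*\mathbf V\mathbf x\int\frac{|\kappa(u)|^2}{f(\omega+u)}\,du.$$
By (A.2), the last integral is at most $C/f(\omega)$. So $\mathbf e_\omega^*\mathbf V^{-1}\mathbf e_\omega\le C/f(\omega)$ for $\mathbf e_\omega=(e^{\mathrm i\omega\cdot t_l})_l$. Integrating against $g_0$ gives $\mathrm{tr}(\mathbf V^{-1}\mathbf V[g_0])=O(1)$, uniformly in the sites.

Apply the inequality $\log\det(\mathbf A+\mathbf B)\le\log\det\mathbf A+\mathrm{tr}(\mathbf A^{-1}\mathbf B)$ twice in (A.10), using $\mathbf V_*+2\varepsilon\mathbf V\succeq2\varepsilon\mathbf V$. We obtain
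$$\log\det\mathbf V_n^G\le\log\det\mathbf V_*+n\varepsilon+2\varepsilon\,\mathrm{tr}(\mathbf V_*^{-1}\mathbf V)+O(1).$$
Also $\mathrm{tr}\{(\mathbf V_n^G)^{-1}\mathbf V\}\le\mathrm{tr}(\mathbf V_*^{-1}\mathbf V)$. Lemma 2 now yields

$$E\,\mathrm{KL}(\mathbf V\,\|\,\mathbf V_n^G)\le Cn(M^{-1/2}+q^{-1/2})+O(1).\tag{A.11}$$

*The penalty.* Outside a fixed finite set of $z$, we have $\varepsilon\le\alpha_z/f(qz)\le2$. For adjacent $z,z'$ outside this set, (A.2) therefore gives $|b_z-b_{z'}|\le C\sqrt q\log q$. The remaining pairs and $b_0$ contribute $O(1)$. Since $c2^{-j}\le v\le K(0)$ and $j=O(\log n)$, we have $|b_*|=O(\log n)$. By (A.8),

$$L(G)\le CMq^{1/2-d}(\log q)\,n+O(\log n).\tag{A.12}$$

Hence
$$\limsup_{n\to\infty}\rho_n/n\le C(M^{-1/2}+q^{-1/2}+Mq^{1/2-d}\log q).$$
Let $q\to\infty$ and then $M\to\infty$. □

PROOF OF THEOREM 2. Put $W_n(t)=w_{j(n)}$. We allow $W_n$ to depend on $t$ because the argument will be reused in Appendix B. Only two properties are needed.

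(a) The covariance matrix at $t_0,\dots,t_k$ dominates $\mathrm{diag}(d_0^{(k)},\dots,d_k^{(k)})$, where the $d_i^{(k)}>0$ are functions of these sites. Permuting the sites permutes the $d_i^{(k)}$. Moreover, $d_0^{(k)}$ is nonincreasing in $k$, and $W_n(t_0)/d_0^{(n)}$ is tight.

(b) Lemma 3 holds with the bound $C_\eta W_n(t)$.

Property (a) holds with $d_i^{(k)}=cw_{J_i}$, by Lemma 1 with $j=0$, (A.1) and (A.3). Below, $\mu_k$ and $\sigma_k^2$ are evaluated at $t_0$.

We first show that $\sigma_{k_0}^2/W_n(t_0)$ is tight, where $k_0=\lceil n/2\rceil$. Let $\mathbf x$ and $\mathbf y$ be the values of $X/\sqrt{W_n}$ and $Y/\sqrt{W_n}$ at $t_0,\dots,t_{k_0}$. By (b), $\mathbf y$ lies in a subspace of dimension at most $\eta n$ that is determined by the sites. Let $\Pi$ be the projection onto its orthogonal complement. Exchangeability gives
$$E(1-\Pi_{00})\le2\eta,\qquad E(\Pi\mathbf x)_0^2=\frac{E|\Pi(\mathbf x-\mathbf y)|^2}{k_0+1}\le C_\eta.$$
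When $\Pi_{00}\ge1/2$, the variable $(\Pi\mathbf x)_0/\Pi_{00}$ is the error of a linear predictor of $x_0$ from the other coordinates. By Markov's inequality,
$$\Pr\{\sigma_{k_0}^2>uW_n(t_0)\}\le4\eta+4C_\eta/u,$$
which proves tightness. With (a), it follows that $1/\gamma_n$ is tight, where $\gamma_n=d_0^{(n)}/\sigma_{k_0}^2$.

Next, let $\Omega$ be the inverse of the covariance matrix at $t_0,\dots,t_k$, and put $r_{ik}^2=\Omega_{ik}^2/(\Omega_{ii}\Omega_{kk})$. Block inversion gives
$$\sigma_k^2=1/\Omega_{00},\qquad1-\sigma_k^2/\sigma_{k-1}^2=r_{0k}^2.$$
By (a), $\Omega\,\mathrm{diag}(d_i^{(k)})\,\Omega\preceq\Omega$. The $(k,k)$ entry of this inequality reads
$$\sum_ir_{ik}^2\,\Omega_{ii}\,d_i^{(k)}\le1.$$
The terms with $i<k$ have the same expectation. Therefore
$$E\{(1-\sigma_k^2/\sigma_{k-1}^2)\,d_0^{(k)}/\sigma_k^2\}\le1/k.$$

For $k_0\le k\le n$ we have $d_0^{(k)}/\sigma_k^2\ge\gamma_n$. Summing over successive steps, for $\varepsilon\le1/2$ and $(1-\varepsilon)n\le k\le n$, gives
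$$E\{(1-\sigma_n^2/\sigma_k^2)\gamma_n\}\le\sum_{i=k+1}^n\frac1i\le2\varepsilon.$$
Hence

$$E(1-\sigma_n^2/\sigma_k^2)\le\Pr(\gamma_n<\sqrt\varepsilon)+2\sqrt\varepsilon.\tag{A.13}$$

The total variation distance between $N(\mu_k,\sigma_k^2)$ and $N(\mu_n,\sigma_n^2)$ is at most $|\mu_n-\mu_k|/\sigma_k+1-\sigma_n/\sigma_k$. Given the sites, $\mu_n-\mu_k$ has mean 0 and variance $\sigma_k^2-\sigma_n^2$. Thus
$$E\|P_k-P_n\|\le2\{E(1-\sigma_n^2/\sigma_k^2)\}^{1/2}.$$
The theorem follows from (A.13) and the tightness of $1/\gamma_n$. □

PROOF OF THEOREM 3. By (2.2), the sum $\sum_G\exp\{l_m(G)-l_m(K)-L(G)\}$ has expectation at most 1, and so is almost surely finite. Only finitely many values of $l_m(G)-2L(G)$ can then exceed any given level, so $\hat G$ exists. Ties are broken by a fixed enumeration.

Let $H_k(G)=1-\int(dP_k\,dQ_k^G)^{1/2}$. Note that $P_k$ is also the conditional law of $(t_{k+1},X(t_{k+1}))$ given $\mathcal F_k$. Successive conditioning and the inequality $1-H\le e^{-H}$ give, for fixed $G$,
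$$E\exp\Big\{\tfrac12[l_m(G)-l_m(K)]+\sum_{k<m}H_k(G)\Big\}\le1.$$
Multiply by $e^{-L(G)}$, sum over $G$, and keep only the term $\hat G$. By the definition of $\hat G$, we get for every fixed $G$
$$E\exp\Big\{\tfrac12[l_m(G)-l_m(K)]-L(G)+\sum_{k<m}H_k(\hat G)\Big\}\le1.$$
Jensen's inequality then yields

$$E\sum_{k<m}H_k(\hat G)\le\rho_m.\tag{A.14}$$

Write $Q_k=Q_k^{\hat G}$. The laws $Q_k$ and the sets $\Gamma_{il}$ are $\mathcal F_m$-measurable. The $j$th summand in $S(k)$ is bounded by 1 in absolute value. Its conditional mean given $\mathcal F_{j-1}$ is $P_{j-1}(\Gamma_{il})-Q_k(\Gamma_{il})$.

Let $\delta_n$ be the largest absolute difference, over $k,i,l<m$, between the average of these summands and $P_n(\Gamma_{il})-Q_k(\Gamma_{il})$. There are at most $n^3$ triples. The Azuma–Hoeffding inequality gives, for fixed $\varepsilon\in(0,1/2)$ and large $n$,
$$E\delta_n\le C(\log n)^{1/2}n^{-1/4}+\Delta_n(\varepsilon).$$

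For every $k<m$ we have $\|Q_{\hat k}-Q_k\|=Q_{\hat k}(\Gamma_{\hat kk})-Q_k(\Gamma_{\hat kk})$. Therefore
$$\|Q_{\hat k}-Q_k\|\le S(\hat k)+S(k)+2\delta_n\le2S(k)+2\delta_n\le2\|Q_k-P_n\|+4\delta_n,$$
and so
$$\|\hat Q_n-P_n\|\le3\|Q_k-P_k\|+3\|P_k-P_n\|+4\delta_n.$$

Average this over the integers $k\in[(1-\varepsilon)n,m)$, of which there are at least $\varepsilon n/2$ for large $n$. Since $\|Q_k-P_k\|^2\le2H_k(\hat G)$, (A.14) gives
$$E\|\hat Q_n-P_n\|\le6\Big(\frac{\rho_m}{\varepsilon n}\Big)^{1/2}+7\Delta_n(\varepsilon)+C(\log n)^{1/2}n^{-1/4}.$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. By Theorems 1 and 2, the left side tends to 0.

That left side is the expected total variation distance between the two normal predictive laws at $t_0$. Such a distance tends to 0 exactly when the standardized difference of means tends to 0 and the ratio of variances tends to 1. This proves (1.3) and the coverage statement, and completes (i).

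For (ii), the prior mixture density of the data is at least $e^{l_n(G)-L(G)}$ for each $G$, by (2.2). The chain rule for divergence gives $\sum_{k<n}E\,\mathrm{KL}(P_k\|Q_k^\pi)\le\rho_n$, and Theorem 1 applies. □

PROOF OF THEOREM 4. Let $f_0(\omega)=(1+|\omega|^2)^{-(d+1)/2}$. Its covariance function is a multiple of $e^{-|h|}$.

(i) Let $b$ be the characteristic function of a smooth even probability density supported in the unit ball. Put
$$\delta(h)=b(h)\{\cos2\pi h_1-\cos4\pi h_1\}.$$
Then $\delta$ vanishes on $\mathbb Z^d$. It can be written as $\int e^{\mathrm i\omega\cdot h}\beta(\omega)\,d\omega$, with $\beta$ smooth, even and supported in $2\pi-1\le|\omega|\le4\pi+1$. For $N_j=4^j$ and $\xi_j\in\{0,1\}$, define
$$f_\xi(\omega)=f_0(\omega)+\alpha\sum_{j\ge1}\xi_jN_j^{-d-1}\beta(\omega/N_j).$$
The summands have disjoint supports. For a small fixed $\alpha>0$, we have $f_0/2\le f_\xi\le2f_0$ and $|\nabla\log f_\xi|\le C/(1+|\omega|)$. Thus (A2) and (A3) hold for every $\xi$.

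Take $N=N_j$ and fix all coordinates of $\xi$ except $\xi_j$. Changing $\xi_j$ from 0 to 1 adds $\alpha N^{-1}\delta(Nh)$ to the covariance, so the law of the lattice data is unchanged. The two kriging predictors differ by $\alpha\boldsymbol\delta'\mathbf V^{-1}\mathbf X_n$, where $\boldsymbol\delta$ has entries $N^{-1}\delta(N(t_0-t_i))$. Given $t_0$, this difference is centered normal. For any $\mathbf x\ne0$, its variance is
$$\alpha^2\boldsymbol\delta'\mathbf V^{-1}\boldsymbol\delta\ge\alpha^2(\boldsymbol\delta'\mathbf x)^2/(\mathbf x'\mathbf V\mathbf x).$$

Write $t_0=s+u/N$, with $s$ a lattice site and $u$ uniform on $[0,1)^d$. Let $e$ be the first coordinate vector, and choose $\mathbf x$ so that $\mathbf x'\mathbf X_n=X(s)-X(s+e/N)$. Then $\mathbf x'\mathbf V\mathbf x\le C/N$, and
$$N\boldsymbol\delta'\mathbf x=(\cos2\pi u_1-\cos4\pi u_1)\{b(u)-b(u-e)\}.$$
The right side is analytic and not identically zero, so it is nonzero almost everywhere.

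It follows that, with probability at least $1/2$, the two predictors differ by at least $2cN^{-1/2}$. Here $c>0$ does not depend on $j$ or $\xi$. Under both models, $\sigma_n^2(t_0)\le E\{X(t_0)-X(s)\}^2\le C/N$.

Now let the $\xi_j$ be independent fair bits. For any predictor, and some $c'>0$,
$$E_\xi\Pr{}_\xi\{|\hat\mu_n(t_0)-\mu_n(t_0)|\ge c'\sigma_n(t_0)\}\ge1/4\qquad\text{at every }N=N_j.$$
By dominated convergence, the inner probability cannot tend to 0 for every $\xi$.

(ii) Let $\chi$ be a smooth probability density with compact support in $(0,1)^d$, and put $\hat\chi(u)=\int\chi(t)e^{\mathrm iu\cdot t}dt$. Choose an even continuous $b$ with $0\le b\le1$ and $b(0)=1$, supported in a ball of radius less than $1/2$ on which $|\hat\chi|\ge1/2$. With $\alpha=\min(\eta/4,1/2)$, define
$$f_\xi(\omega)=f_0(\omega)\Big\{1+\alpha\sum_{z\in\mathbb Z^d\setminus\{0\}}\xi_zb(\omega-z)\Big\}.$$
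Here $\xi_z=\xi_{-z}$ are fair signs, otherwise independent. Every $f_\xi$ meets the conditions in (ii).

Let $I_n$ be the mutual information between $\xi$ and $\mathcal F_n$. We show that $I_n\ge cn$ for large $n$, and that (1.3) would force $I_n=o(n)$.

Put $h=n^{-1/d}$ and take $z$ with $1\le h|z|\le2$. Consider the statistic
$$\Theta=\sum_{k\ne l}\chi(t_k)1\{|t_k-t_l|\le h\}(e^{-\mathrm iz\cdot t_k}-e^{-\mathrm iz\cdot t_l})\{X(t_k)-X(t_l)\}.$$
Let $\Psi(\omega)$ be the same sum with $e^{\mathrm i\omega\cdot t}$ in place of $X(t)$. Given the sites and $\xi$, the variable $\Theta$ is centered complex Gaussian, with second absolute moment $\int|\Psi|^2f_\xi$. For large $n$,
$$E\Psi(\omega)=(n-1)\hat\chi(\omega-z)\int_{|y|\le1}(1-e^{-\mathrm ihz\cdot y})(1-e^{\mathrm ih\omega\cdot y})\,dy.$$
Terms that involve disjoint pairs of sites are independent, so
$$\mathrm{Var}\,\Psi(\omega)\le C(n^2h^d+n^3h^{2d})\min(1,h^2|\omega|^2)\le Cn\min(1,h^2|\omega|^2).$$
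These two formulas give $E\int|\Psi|^2f_0\le Cn^2f_0(z)+Cnh\le Cnh$.

On the support of $b(\cdot-z)$, we have $|E\Psi|\ge cn$, $\mathrm{Var}\,\Psi\le Cn$ and $f_0\asymp h/n$. By Markov's inequality, for large $n$ and uniformly in $z$, the sites satisfy
$$\int|\Psi|^2f_0\le Cnh,\qquad\int|\Psi(\omega)|^2f_0(\omega)b(\omega-z)\,d\omega\ge cnh$$
with probability at least $1/2$.

For such sites, $|\Theta|^2/(nh)$ has a bounded second moment, and its conditional means given $\xi_z=\pm1$ differ by at least $c\alpha$. By the Cauchy–Schwarz inequality, the two conditional laws are at total variation distance at least $c\alpha^2$. By Pinsker's inequality, the mutual information between $\xi_z$ and $\mathcal F_n$ is at least $c\alpha^4$. Mutual information is superadditive over independent coordinates, and there are at least $cn$ such pairs $\pm z$. Hence $I_n\ge c\alpha^4n$.

Suppose now that some sequence satisfies (1.3) for every $\xi$, and let $\hat Q_k$ be its normal predictive law. By dominated convergence, $E\|\hat Q_k-P_k\|\to0$ also after averaging over $\xi$.

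Let $\mu_k^0$ and $\sigma_k^0$ be computed from $f_0$. Let $Q_k^0$ be the predictive law that is Cauchy with this location and scale. Fix $\varepsilon\in(0,1)$ and put $\bar Q_k=(1-\varepsilon)\hat Q_k+\varepsilon Q_k^0$. These laws do not involve $\xi$, so the chain rule gives
$$I_n\le\sum_{k<n}E\Lambda_k,\qquad\Lambda_k=\log\frac{dP_k}{d\bar Q_k}(t_{k+1},X(t_{k+1})).$$

Since $\bar Q_k\ge(1-\varepsilon)\hat Q_k$, the positive part of $\Lambda_k+\log(1-\varepsilon)$ tends to 0 in probability. Since $\bar Q_k\ge\varepsilon Q_k^0$ and $f_0/2\le f_\xi\le2f_0$,
$$\Lambda_k\le C+\log(1/\varepsilon)+\log(1+U_k^2),\qquad U_k=\frac{X(t_{k+1})-\mu_k^0(t_{k+1})}{\sigma_k^0(t_{k+1})},$$
with $EU_k^2\le2$. The positive parts of the $\Lambda_k$ are therefore uniformly integrable, and $\limsup I_n/n\le-\log(1-\varepsilon)$. Letting $\varepsilon\downarrow0$ gives a contradiction. □

## APPENDIX B: PROOFS FOR SECTION 3

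PROOF OF THEOREM 5. The proof of Theorem 3 used only the inequality $\sum e^{-L}\le1$ and the conclusions of Theorems 1 and 2. The models (3.1) have almost surely nonsingular covariance matrices, because a nonzero polynomial vanishes on a null set. It thus suffices to extend Theorems 1 and 2. Note that, for each $r$, the sites $\psi_r(t_i)$ satisfy (A1).

*Extension of Theorem* 1. Fix $\delta>0$. For each $r$, take the $G_r$ constructed in the proof of Theorem 1 for $X_r$ at the sites $\psi_r(t_i)$. By (A.11) and (A.12), we can fix $M$ and $q$ so that the expected divergences and the penalties sum to at most $\delta n$ for large $n$.

Let $\mathbf V$ be the covariance matrix of the observations of $Z$. Let $\mathbf V_1$ be the matrix given by (3.1) with the true functions $s_r$ and $\psi_r$. The observations are a fixed linear function of the independent components, given the sites. Hence $\mathrm{KL}(\mathbf V\|\mathbf V_1)$ is at most the sum of the componentwise divergences.

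The construction gives $n^{-C}\le\tau(G_r)\le C$. By (A.8) and the connectedness of $A$, the function $G_r^c$ and its gradient are $O(n^2)$. Since $\sum_rs_r^2$ is bounded below on $D$, we also have $\mathbf V_1\succeq cn^{-C}\mathbf I$.

By Jackson's theorem, a smooth function on a cube containing $D$ has polynomial approximations of degree $k$ with uniform error $O(k^{-b})$ for every $b$. Their coefficients are at most $C^k$. Taking $N$ to be a large multiple of $k$ and rounding gives approximations in $\mathcal P_N$ with error $O(N^{-b})$ for every $b$.

Use these for $\beta$, $s_r$ and $\psi_r$, with $N\asymp n^{1/(2d+2)}$ and $\tilde s_r\not\equiv0$. Their total charge is $O(N^{d+1})=O(\sqrt n)$. The mean and the covariance entries change by $O(n^{-b})$ for every $b$. For large $n$, the new covariance matrix therefore lies between $(1-1/n)\mathbf V_1$ and $(1+1/n)\mathbf V_1$, and the error in the mean contributes $o(1)$ to the divergence.

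The divergence thus increases by at most $C\{1+n^{-1}\mathrm{tr}(\mathbf V_1^{-1}\mathbf V)\}$, which has bounded expectation by (A.6). Hence $\limsup\rho_n/n\le\delta$, and $\delta$ is arbitrary.

*Extension of Theorem* 2. Subtracting $\beta$ does not change $\|P_k-P_n\|$, so we may take $\beta=0$. Let $W_{n,r}$ and $d_{i,r}^{(k)}$ be the quantities in the proof of Theorem 2 for $X_r$ at the sites $\psi_r(t_i)$. Put
$$W_n(t)=\sum_rs_r(t)^2W_{n,r},\qquad d_i^{(k)}=\sum_rs_r(t_i)^2d_{i,r}^{(k)}.$$
Covariance matrices of independent components add, and
$$W_n(t_0)/d_0^{(n)}\le\max_rW_{n,r}/d_{0,r}^{(n)}.$$
So property (a) holds.

For property (b), apply Lemma 3 to each $X_r$ on $\psi_r(D)$, with $\eta/R$ in place of $\eta$. Then set $Y(t)=\sum_rs_r(t)Y_r(\psi_r(t))$. Its paths lie in a space of dimension at most $\eta n$, and $E\{Z(t)-Y(t)\}^2\le C_\eta W_n(t)$. The proof of Theorem 2 now applies without change. □
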